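\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\p}{\partial}

\begin{document}
\title[First integrals and Wronskians]{First integrals of affine connections and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Contatto--Dunajski criteria for an affine connection
on a surface to have one, two or three linear first integrals. Their two
obstructions are the coefficients of a single Wronskian, and this reduces
sufficiency to uniqueness for linear ODEs. The proof covers $C^4$ connections
under a regularity assumption which is tacit in the original argument, and
real--analytic connections at every point. An example shows that for smooth
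connections the assumption cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}
Whether a geodesic flow on a surface conserves a quantity linear in the velocities
can be decided from the curvature and a few of its derivatives. For metrics this was
known to Darboux \cite{darboux}; see \cite{kruglikov} for a modern account. For
torsion--free affine connections, Contatto and Dunajski \cite[Theorem 1.1]{CD}
reduced the question to the vanishing of two invariants $I_N$ and
$I_S$.\footnote{Earlier sets of conditions are due to Levine \cite{levine} and
Thompson \cite{thompson}. The theorem of \cite{CD} also appears in
\cite[Chapter 5]{thesis}.} Their proof prolongs the Killing equation, finds one
linear constraint $V\Psi=0$ on the prolonged unknown $\Psi$, and differentiates this
constraint until its rank stabilises. The Frobenius theorem then gives a rank
condition on a $6\times3$ matrix, which is reduced to $I_N=I_S=0$ by examining the
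linear relations between the rows.

\vskip5pt
We keep the prolongation, since $I_S$ is defined in terms of it. The sufficiency
argument is replaced by the observation that, along any curve with velocity $\xi$,
\[
\det(V,V',V'')=I_S(\xi,\xi,\xi)+I_N\det(\xi,\nabla_\xi\xi).
\]
So the obstructions are the coefficients of the Wronskian of $V$, and their vanishing
keeps $V$ in a parallel plane. A vector annihilated by this plane, transported along
coordinate lines, gives the first integral. The stabilisation argument, the Frobenius
theorem, the $6\times3$ matrix and its reduction are not needed. The preliminary
calculation is shorter too: one commutator gives both the prolongation and the
constraint, without the Schouten decomposition or the Bianchi identity.

\vskip5pt
To state the result, let $\nabla$ be a torsion--free connection of class $C^4$ on a
connected surface $\Sigma$. Its linear first integrals $K_a\dot X^a$ correspond to
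{\em Killing forms}, that is to solutions of
\begin{equation}\label{killing}
\nabla_{(a}K_{b)}=0.
\end{equation}
Throughout, $U\subset\Sigma$ is an open coordinate rectangle and $n(U)$ is the
dimension of the space of Killing forms on $U$. The $3\times3$ matrix $\M$ and the
obstructions $I_N$, $I_S$, $T$ are those of \cite{CD}, and are defined in
(\ref{matrix}) and (\ref{invariants}) below. The skew part of the Ricci tensor is
measured by $\beta=\frac23(R_{21}-R_{12})$.

We call $U$ {\em regular} if the row space of $\M$ agrees, on a dense open subset of
$U$, with a $C^1$ vector bundle defined over all of $U$. This holds in particular if
$\M$ has constant rank on $U$. The points with a regular neighbourhood therefore form
a dense open subset of $\Sigma$.

\begin{theo}\label{main}
Let $\nabla$, $\Sigma$ and $U$ be as above.
\begin{enumerate}
\item[(i)] If $\Sigma$ carries a non--zero Killing form, then $I_N=I_S=0$ on $\Sigma$.
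\item[(ii)] If $I_N=I_S=0$ on $U$, and $U$ is regular, then $n(U)\geq1$.
\item[(iii)] If $n(U)=2$, then $T\equiv0$ and $\beta\not\equiv0$ on $U$. The converse
holds if $U$ is regular, and regularity is automatic if $T\equiv0$ and $\beta$ has no
zeros on $U$.
\item[(iv)] $n(U)=3$ if and only if, on $U$, the Ricci tensor is symmetric and
$\nabla$ is projectively flat.
\end{enumerate}
If the Christoffel symbols are real--analytic on $U$, then {\rm(ii)} and {\rm(iii)}
hold without the assumption of regularity.
\end{theo}

The statement printed in \cite{CD} has no regularity assumption, although the appeal
to the Frobenius theorem made there requires constant rank. With no assumption at all,
(ii) and the converse in (iii) are false, even for $C^\infty$ connections. We prove
the Theorem in \S\ref{sec_proof}, and give a counterexample to the unqualified
statement in \S\ref{sec_ex}. The proof does not depend on \S\ref{sec_ex}.

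\subsubsection*{Attribution}
The connection $D$ below is classical \cite{kostant, EL}. The constraint $V$, the
invariants and the easy argument for (i) come from \cite{CD}. Proposition
\ref{transport} adapts the textbook proof that flat connections are locally trivial,
and seeking parallel sections in an invariant subbundle is standard (see
\cite{atkins}). That a vanishing Wronskian implies linear dependence only under a
non--degeneracy condition goes back to Peano \cite{peano} and B\^ocher \cite{bocher}.
Kruglikov \cite[\S3]{kruglikov} noted that the criterion for smooth metrics also
needs regularity.

\section{Killing forms and the Wronskian}\label{sec_proof}
Let $\epsilon_{ab}$ and $\epsilon^{ab}$ be the skew tensor densities with
$\epsilon_{12}=\epsilon^{12}=1$ in every chart. Both are parallel, and
$\epsilon^{ab}\epsilon_{ac}=\delta^b_c$. A two--form is written as
$\mu\epsilon_{ab}$, so that $\nabla_a\mu=\p_a\mu-\Gamma^c_{ac}\mu$. On a surface the
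curvature is a single density--valued endomorphism $S$, given by
$[\nabla_a,\nabla_b]\xi^c=\epsilon_{ab}S^c{}_d\,\xi^d$. The Ricci tensor is
$R_{bd}=\epsilon_{ab}S^a{}_d$, and
\begin{equation}\label{ricci}
\epsilon^{ab}\nabla_a\nabla_bK_c=-S^d{}_cK_d,\qquad
\epsilon^{ab}\nabla_a\nabla_b\mu=-S^d{}_d\,\mu.
\end{equation}
Set
\[
F^a=\tfrac13\epsilon^{bc}\nabla_bS^a{}_c=\tfrac13\epsilon^{ad}\epsilon^{bc}\nabla_bR_{dc},
\qquad \beta=\tfrac23S^a{}_a=\tfrac23(R_{21}-R_{12}).
\]
On sections $\Psi=(K_1,K_2,\mu)^T$ of $E=\Lambda^1\oplus\Lambda^2$ define a
connection $D$ and a row $V=(F^1,F^2,\beta)$ by
\begin{equation}\label{connection}
D_a\begin{pmatrix}K_b\\ \mu\end{pmatrix}=
\begin{pmatrix}\nabla_aK_b-\epsilon_{ab}\mu\\ \nabla_a\mu-S^b{}_aK_b\end{pmatrix},
\qquad V\Psi=F^aK_a+\beta\mu.
\end{equation}
Rows $\alpha$ are sections of $\mathrm{Hom}(E,\Lambda^2\otimes\Lambda^2)$, and are
differentiated by the Leibniz rule
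$(D_a\alpha)\Psi=\nabla_a(\alpha\Psi)-\alpha D_a\Psi$. This gives
\begin{equation}\label{matrix}
\M=\begin{pmatrix}V\\ D_1V\\ D_2V\end{pmatrix}=
\begin{pmatrix}F^1&F^2&\beta\\ M_1{}^1&M_1{}^2&N_1\\ M_2{}^1&M_2{}^2&N_2\end{pmatrix},
\qquad
\begin{aligned}M_a{}^b&=\nabla_aF^b+\beta S^b{}_a,\\
N_a&=\nabla_a\beta+\epsilon_{ab}F^b.\end{aligned}
\end{equation}
The obstructions are
\begin{equation}\label{invariants}
I_N=\det\M,\qquad (I_S)_{abc}=\det(V,D_aV,D_{(b}D_{c)}V),\qquad
T_a{}^b=N_aF^b-\beta M_a{}^b.
\end{equation}
The coefficients of $D$ are $C^3$, the row $V$ is $C^2$, and $\M$ is $C^1$.

\begin{prop}\label{prolong}
Every $C^2$ section of $E$ satisfies
\begin{equation}\label{commutator}
\epsilon^{ab}D_aD_b\Psi=\begin{pmatrix}0\\ -3V\Psi\end{pmatrix}.
\end{equation}
The map $(K,\mu)\mapsto K$ is an isomorphism from parallel sections of $E$ to Killing
forms.
\end{prop}
\noindent{\bf Proof.}
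Up to terms symmetric in $a,b$,
\[
D_aD_b\begin{pmatrix}K_c\\ \mu\end{pmatrix}=
\begin{pmatrix}\nabla_a\nabla_bK_c+\epsilon_{ac}S^d{}_bK_d\\
\nabla_a\nabla_b\mu-(\nabla_aS^d{}_b)K_d+\epsilon_{bd}S^d{}_a\,\mu\end{pmatrix}.
\]
Contract with $\epsilon^{ab}$ and use (\ref{ricci}) to obtain (\ref{commutator}).

Equation (\ref{killing}) says that $\nabla_aK_b=\epsilon_{ab}\mu$ for a unique $\mu$,
that is, $D_b\Psi=(0,m_b)^T$ for some $m_b$. By (\ref{connection}) the upper entry of
$\epsilon^{ab}D_aD_b\Psi$ is then $-m_c$, so (\ref{commutator}) forces
$m_c=0$.\footnote{If $K$ is only assumed to be $C^1$, read this step in the sense of
distributions. The resulting system $D\Psi=0$ then shows that $\Psi$ is $C^4$.}
\hfill$\Box$

\vskip5pt
Fix $p\in U$ and $\psi\in E_p$. Solve the linear ODE $D_2\Psi=0$ with $\Psi(p)=\psi$
along the $X^2$--line through $p$, and then solve $D_1\Psi=0$ along every
$X^1$--line. We call the resulting $C^3$ section over $U$ the {\em transport} of
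$\psi$. A parallel section is the transport of its value at $p$.

\begin{prop}\label{transport}
The transport $\Psi$ of $\psi$ is parallel if and only if $V\Psi=0$ on $U$.
\end{prop}
\noindent{\bf Proof.}
As $D_1\Psi=0$, formula (\ref{commutator}) reads $D_1(D_2\Psi)=(0,-3V\Psi)^T$. On
each $X^1$--line this is a linear ODE for $D_2\Psi$ with zero initial value. Its
solution vanishes exactly when its right hand side does.
\hfill$\Box$

\vskip5pt
\noindent{\bf Proof of Theorem \ref{main}.}
{\em Necessity.} A non--zero parallel section $\Psi$ vanishes nowhere, and $V\Psi=0$
by (\ref{commutator}). Differentiating, we see that $V$, $D_aV$ and $D_aD_bV$ all lie
in the plane of rows annihilating $\Psi$. This proves (i), and shows that
\begin{equation}\label{bound}
n(U)\leq3-\operatorname{rank}\M(q)\qquad\mbox{for every }q\in U.
\end{equation}

\vskip3pt
{\em Sufficiency.} Let $U$ be regular, let $A$ be the corresponding bundle of rows,
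and let $r$ be its rank. We claim that
\begin{equation}\label{count}
n(U)=3-r\qquad\mbox{if $r\leq1$, or if $r=2$ and $I_N=I_S=0$.}
\end{equation}
This contains (ii), because $I_N=0$ implies $r\leq2$.

We first show that $D_\xi A\subset A$ for all tangent vectors $\xi$. This is trivial
if $r=0$. If $r>0$, then $V$ cannot vanish on an open set, as $\M$ would vanish there
too. By continuity it is therefore enough to work near a point $q$ around which
$V\neq0$ and the rows of $\M$ span $A$. If $r=1$, then $V$ is a frame of $A$, and
$D_\xi V\in A$. If $r=2$, then for all $\xi\in T_qU$ outside one line, $V$ and
$V'=D_\xi V$ are independent. Extend such a $\xi$ to a vector field with constant
components, so that $V,V'$ is a frame of $A$ near $q$. Since
$V''=D_\xi V'=\xi^b\xi^cD_bD_cV+(\nabla_\xi\xi)^bD_bV$, we have
\begin{equation}\label{wronskian}
\det(V,V',V'')=(I_S)_{abc}\,\xi^a\xi^b\xi^c+I_N\,\epsilon_{ab}\,\xi^a(\nabla_\xi\xi)^b=0.
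\end{equation}
Thus $V''\in A$, so $D_\xi A\subset A$. Such $\xi$ span $T_qU$, and the inclusion
follows for all $\xi$.

Now let $\psi\in E_p$ be annihilated by $A_p$, and let $\Psi$ be its transport. If
$\alpha^i$ is a local frame of $A$, then by the inclusion just proved the quantities
$\alpha^i\Psi$ satisfy a homogeneous linear ODE along each line of transport. Hence
they remain zero. By continuity $V\in A$ everywhere, so $V\Psi=0$, and $\Psi$ is
parallel by Proposition \ref{transport}. These $\psi$ form a space of dimension
$3-r$, which together with (\ref{bound}) proves (\ref{count}).

\vskip3pt
{\em Three integrals.} By (\ref{bound}) and Proposition \ref{transport}, $n(U)=3$ if
and only if $V\equiv0$. This means that $R_{ab}$ is symmetric and
$\nabla_{[a}R_{b]c}=0$. For a surface connection with symmetric Ricci tensor, the
last equation is the classical necessary and sufficient condition for projective
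flatness \cite[Chapter I]{NS}. This proves (iv).

\vskip3pt
{\em Two integrals.} If $n(U)=2$, then $T\equiv0$ by (\ref{bound}), since the
components of $T$ are $2\times2$ minors of $\M$. If also $\beta\equiv0$, then
$0=T_a{}^b=\epsilon_{ac}F^cF^b$, so $V\equiv0$ and $n(U)=3$, a contradiction.
Conversely, $T\equiv0$ says that $\beta D_aV=N_aV$, so $\M$ has rank one wherever
$\beta\neq0$. If $\beta$ has no zeros, this makes $U$ regular. If $U$ is regular and
$\beta\not\equiv0$, it gives $r=1$, and $n(U)=2$ by (\ref{count}). This proves (iii).

\vskip3pt
{\em The analytic case.} Choose a rectangle $U'\subset U$ on which $\M$ has constant
rank (for (iii), one on which $\beta\neq0$), and take $p\in U'$. For any transport
$\Psi$ the function $V\Psi$ is analytic on $U$, so it vanishes on $U$ if it vanishes
on $U'$. Hence $n(U)=n(U')$ by Proposition \ref{transport}, and $U'$ is regular.
\hfill$\Box$

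\vskip5pt
\noindent{\bf Remarks}
\begin{itemize}
\item The formulae of \cite{CD} use the Schouten tensor
$\Rho_{ab}=\frac23R_{ab}+\frac13R_{ba}$ and the Cotton tensor
$L_b=\epsilon^{cd}\nabla_c\Rho_{db}$. From
$R_{dc}=\Rho_{dc}+\frac12\beta\epsilon_{cd}=\Rho_{cd}+\beta\epsilon_{cd}$ we get
\[
S^b{}_a=\epsilon^{bc}\Rho_{ca}+\tfrac12\beta\delta^b_a,\qquad
F^a=\tfrac13\epsilon^{ab}(L_b-\nabla_b\beta),
\]
so $D$, $V$ and $\M$ are the objects of that paper. Trivialising the densities by a
volume form before differentiating $V$ adds a one--form to $D$ acting on rows. This
leaves $I_N$ and $T$ unchanged and alters $I_S$ by multiples of $I_N$, so the Theorem
is unaffected.

\item The proof also recovers the observation of \cite{CD} that one component of
$I_S$ suffices. Suppose that $V$ and $D_1V$ are independent on $U$, and that
$I_N=(I_S)_{111}=0$. Then (\ref{wronskian}) gives $D_1A\subset A$. By (\ref{ricci})
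and (\ref{commutator}), $[D_1,D_2]V=(3\beta-2S^a{}_a)V=0$. Hence
$D_2(D_1V)=D_1(D_2V)\in A$, so $D_2A\subset A$, and the rest of the proof applies.

\item If $\M$ has rank two on a dense subset of $U$, then regularity is also
necessary for $n(U)\geq1$: take for $A$ the annihilator of the parallel section.
\end{itemize}

\section{Examples}\label{sec_ex}
We write $(X,Y)$ for $(X^1,X^2)$. On a connected open set where the Christoffel
symbols vanish, the Killing forms are spanned by $dX$, $dY$ and $\rho=X\,dY-Y\,dX$.

\subsection*{Example 1. Zeros of $\beta$}
Let $Q=1$, or let $Q=X$ on the half--plane $X>0$. For a smooth function
$\varphi(X,Y)$ consider the following case of the normal form in
\cite[Proposition 2.2]{CD}:
\begin{equation}\label{model}
\Gamma^2_{11}=\frac{\varphi_X}{Q},\qquad
\Gamma^2_{12}=\Gamma^2_{21}=\frac{\varphi_Y}{2Q},
\end{equation}
with all other symbols zero. The geodesic equations are $\ddot X=0$ and
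$Q\ddot Y+\dot\varphi\dot X=0$, so
\[
dX\qquad\mbox{and}\qquad Q\,dY+(\varphi-YQ_X)\,dX
\]
are Killing forms. Moreover
\[
\beta=\tfrac23(\p_1\Gamma^c_{2c}-\p_2\Gamma^c_{1c})=-\frac{\varphi_{YY}}{3Q}.
\]
By (iv), these two forms span all Killing forms on any rectangle where
$\varphi_{YY}\not\equiv0$. For $Q=1$ and $\varphi=Y^3$ every rectangle has $n(U)=2$,
although $\beta=-2Y$ vanishes along a line. So the conclusion $\beta\not\equiv0$ in
(iii) cannot be improved to `$\beta$ has no zeros'.

\subsection*{Example 2. Regularity cannot be omitted}
For $k\geq1$ let $\varphi_k\not\equiv0$ be smooth and supported in the square
$B_k=[4^{-k},2\cdot4^{-k}]^2$. Define a connection on $\R^2$ whose Christoffel
symbols vanish outside these disjoint squares, and are given on $B_k$ by
(\ref{model}) with $\varphi=\varphi_k$ and
\[
Q=1,\qquad Q=X,\qquad Q=X\mbox{ followed by the interchange }X\leftrightarrow Y,
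\]
for $k\equiv0,1,2\pmod3$ respectively. Scale $\varphi_k$ so that the symbols on $B_k$
have $C^k$ norm at most $2^{-k}$. The connection is then $C^\infty$.

Near every point other than the origin there are at least two independent Killing
forms. By (i), (\ref{bound}) and continuity, $I_N$, $I_S$ and $T$ vanish on all of
$\R^2$. Also $\beta\not\equiv0$ on each $B_k$, and so on each neighbourhood of the
origin.

Let $K$ be a Killing form on $U=(-3\cdot4^{-m},3\cdot4^{-m})^2$. Removing the origin
and the squares from $U$ leaves a connected open set, on which
$K=a\,dX+b\,dY+c\,\rho$ with $a,b,c$ constant. For $k\geq m$ apply Example 1 to an
open square slightly larger than $B_k$. It shows that just outside $B_k$ the form $K$
is a constant combination of
\[
(dX,dY),\qquad(dX,\rho),\qquad(dY,\rho)
\]
for $k\equiv0,1,2$ respectively. Three consecutive squares give $c=b=a=0$, so $K=0$
on $U$ by Proposition \ref{prolong}. As $m$ is arbitrary, no connected neighbourhood
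of the origin carries a non--zero linear first integral, although all the
obstructions vanish identically.

\end{document}
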